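\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of asymptotic normality for network moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of moments for network models rests on a central limit theorem
for pattern counts due to Bickel, Chen and Levina. We give a short,
self-contained proof of this theorem that treats growing degrees, bounded
degrees and patterns with cycles at once, for unbounded kernels and under the
original moment condition. The proof differentiates the characteristic
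function and bounds the remainder by the expected number of copies of a
pattern that touch a fixed set of vertices. It uses no $U$-statistic theory,
conditional limit theorem or cumulants, and it identifies the limiting
covariance.
\end{abstract}

\section{Introduction}

Counts of edges, stars, triangles and other small patterns are among the most
widely used summaries of a network. In the latent variable model of
\citet{BC09}, which derives from the representation of exchangeable arrays
[\citet{A81}, \citet{H79}], they play the part of sample moments. Theorem~1 of
\citet{BCL11} states that, suitably normalized, they are jointly
asymptotically normal at rate $\sqrt n$. It allows an unbounded kernel and, for
acyclic patterns, a bounded average degree. Later work on resampling for
networks builds on it; see, for example, \citet{BB15}.

The original proof splits each count at its conditional expectation given the
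latent variables. One part is a $U$-statistic whose kernel changes with $n$.
The other is negligible in some regimes. In the others it requires a
conditional limit theorem for dependent variables, convergence of the
conditional covariance, and a lemma to recombine the two limits. For bounded
kernels, \citet{CCCB25} carry out this program with Stein's method and obtain
normality of a count throughout the sparse range above the containment
threshold. \citet{LP25}, also for bounded kernels, treat strongly balanced
patterns by bounding cumulants of all orders. For Erd\H{o}s--R\'enyi graphs the
classical proofs are those of \citet{Ru88}, by moments, and \citet{BKR89}, by
Stein's method. These involve three or more overlapping copies of the pattern,
whereas the moment condition of \citet{BCL11} controls only two, so carrying
them over calls for a separate approximation by bounded kernels.

In this paper we neither split the count nor approximate the kernel. Copies of
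a pattern on disjoint vertex sets are independent before any conditioning, and
this gives an approximate differential equation for the characteristic
function (Lemma~\ref{lem:ode}). Its remainder is small if the copies touching
two given copies contribute little to the count. We bound their contribution
by declaring every edge among the vertices of the two given copies to be
present. The bound is then conditionally independent of those edges, and it is
enough to compute its mean (Lemma~\ref{lem:plant}).

Lemma~\ref{lem:ode} is a variant of known results. It is the decomposition of
\citet{BKR89} in the characteristic function form that \citet{T80} gave to the
method of \citet{S72}. That form has been applied to Erd\H{o}s--R\'enyi counts
by \citet{Ro17} and \citet{ER21}. Capping the remainder so that second moments
suffice is a Lindeberg-type device, used for locally dependent sums by
\citet{Ra04} and \citet{CS04}. Forcing edges to be present is a standard
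coupling in Poisson approximation [\citet{BHJ92}]. Our contribution is the
observation that, combined as in Lemma~\ref{lem:plant}, these ideas prove the
whole theorem in one step.

Section~\ref{sec:main} states the theorem and the covariance formula and works
out some examples. Section~\ref{sec:disc} contains a brief discussion. The
proofs are in the Appendix.

\section{The limiting distribution of pattern counts}\label{sec:main}

\subsection{Notation and results}

Let $\xi=(\xi_1,\xi_2,\dots)$ be i.i.d.\ uniform on $(0,1)$. Given $\xi$, the
edge indicators $A_{ij}=A_{ji}$, $i<j$, of a graph $G_n$ on
$[n]=\{1,\dots,n\}$ are independent, with
\[
\mathbb P(A_{ij}=1\mid\xi)=\rho_nw_n(\xi_i,\xi_j),\qquad \iint w_n=1,
\]
where $w_n$ is symmetric. Thus $\rho_n>0$ is the probability of an edge and
$\lambda_n=(n-1)\rho_n$ is the expected degree. We assume that, for a
symmetric kernel $w$ and a constant $C$,
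\begin{equation}\label{eq:model}
w_n\le Cw,\qquad w_n\to w\ \text{a.e.},\qquad \rho_n\to\rho_\infty\in[0,1].
\end{equation}
This covers both $w_n=w$ and the truncated kernel of \citet{BCL11}; see
Remark~(2). The case of main interest is $\rho_\infty=0$.

We identify a graph $H$ with its set of edges, write $|H|$ for their number
and $V(H)$ for the set of their endpoints, and put
\[
A_H=\prod_{ij\in H}A_{ij},\qquad w_H=\prod_{ij\in H}w(\xi_i,\xi_j),\qquad
\mu(H)=\E w_H ,
\]
empty products being $1$. A \emph{pattern} $R$ is a fixed graph with at least
one edge, and $\bar R$ is the set of its nonadjacent pairs of vertices. An
injection $I\colon V(R)\to[n]$ carries $R$ to a copy $I(R)$. Averaging over
all such $I$, define
\[
\hat Q(R)=\operatorname*{ave}_I A_{I(R)},\qquad
\hat P(R)=\operatorname*{ave}_I A_{I(R)}\prod_{ij\in I(\bar R)}(1-A_{ij}).
\]
These are the frequencies of copies and of induced copies of $R$. With $R_0$
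the single edge, $\hat\rho_n=\hat Q(R_0)$ is the observed edge density. The
normalized moments and their estimates are
\[
\tilde P(R)=\rho_n^{-|R|}\,\E\hat P(R),\qquad
\check P(R)=\hat\rho_n^{-|R|}\hat P(R),
\]
and likewise $\tilde Q(R)$ and $\check Q(R)$. The estimates are set to $0$ if
$\hat\rho_n=0$. Finally, for patterns $R_1,\dots,R_k$ let
\[
m=\max\Big\{\frac{|F|}{|V(F)|-1}:\ \emptyset\ne F\subset R_j\text{ for some }j\Big\}\ \ge 1 .
\]

\begin{theorem}\label{thm:main}
Let $R_1,\dots,R_k$ be patterns with at most $p$ vertices and at most $q$
edges each. Suppose that $\iint w^{2q}<\infty$ and
\begin{equation}\label{eq:sparse}
n\rho_n^m\to\gamma\in(0,\infty].
\end{equation}
Then the vector
\begin{equation}\label{eq:vector}
\sqrt n\,\Big(\frac{\hat\rho_n}{\rho_n}-1,\
\big(\check P(R_j)-\tilde P(R_j)\big)_{j\le k},\
\big(\check Q(R_j)-\tilde Q(R_j)\big)_{j\le k}\Big)
\end{equation}
converges in distribution to a centered Gaussian vector. In particular,
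$\hat\rho_n/\rho_n-1$, $\check P(R_j)-\tilde P(R_j)$ and
$\check Q(R_j)-\tilde Q(R_j)$ tend to $0$ in probability.
Condition~\eqref{eq:sparse} holds in each of the following cases:
\begin{enumerate}
\item[(a)] the patterns are acyclic and $\lambda_n\to\infty$;
\item[(b)] the patterns are acyclic and $\lambda_n\to\lambda\in(0,\infty)$;
\item[(c)] the patterns are arbitrary and
$\liminf\lambda_n/n^{1-2/p}>0$, where this ratio is assumed to have a limit in
$(0,\infty]$ if some $R_j$ is the complete graph on $p$ vertices.
\end{enumerate}
\end{theorem}

To describe the limit, define a \emph{gluing} $\pi$ of $R$ and $R'$ to be a
bijection between a nonempty subset of $V(R)$ and a subset of $V(R')$.
Identifying the matched vertices gives a graph $H_\pi$ in which the two
patterns share $c\ge1$ vertices and $d$ edges. Let $a_\pi=\gamma^{1-c}$ if
$d=m(c-1)$ and $a_\pi=0$ otherwise, with $\infty^0=1$, and put
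\begin{equation}\label{eq:Gamma}
\Gamma(R,R')=\sum_\pi a_\pi\,\mu(H_\pi)-|V(R)|\,|V(R')|\,\mu(R)\mu(R').
\end{equation}

\begin{prop}\label{prop:cov}
Under the conditions of Theorem~\ref{thm:main}, let $(W_0,\dots,W_k)$ be
centered Gaussian with covariances $\Gamma(R_i,R_j)$. The first coordinate of
\eqref{eq:vector} converges in distribution to $W_0$. If $\rho_\infty=0$, then
jointly with it the two coordinates belonging to $R_j$ both converge to
$W_j-|R_j|\,\mu(R_j)\,W_0$.
\end{prop}

Both results are proved in the Appendix.

\subsubsection*{Remarks}

(1) Cases (a)--(c) are the three parts of Theorem~1 of \citet{BCL11}. Its
assertions about $\hat\rho_n$, which assume only $\iint w^2<\infty$, follow by
taking $k=q=1$. Three qualifications that are left unstated there are needed.
The limit $\lambda$ in (b) must be positive, as the binomial edge count for
$w\equiv1$ shows. The limiting variance of $\hat\rho_n/\rho_n$ in (a) can be
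zero. For the complete graph in (c), the variance depends on the limit of the
ratio. The last two points are visible in Section~\ref{sec:ex}.

(2) \citet{BCL11} use the connection probability $r_nw\,1(w\le1/r_n)$, with
$\iint w=1$ and $r_n\to0$, and do not distinguish $r_n$ from $\rho_n$. Here
\[
0\le1-\rho_n/r_n=\iint w\,1(w>1/r_n)\le r_n\iint w^2\,1(w>1/r_n)=o(r_n),
\]
so \eqref{eq:model} holds. Writing $r_n$ for $\rho_n$ in the ratio
$\hat\rho_n/\rho_n$ and in $\tilde P$ and $\tilde Q$ changes the centering by
$O(1-\rho_n/r_n)$. The theorem therefore remains true with $r_n$ whenever
$\sqrt n(1-\rho_n/r_n)\to0$, for instance if $r_nw\le1$ or
$r_n=O(n^{-1/2})$. In every other case the theorem shows that
$\sqrt n(\hat\rho_n/r_n-1)$ has no centered Gaussian limit, so nothing is lost
by working with $\rho_n$.

(3) The moment condition is used only to ensure that $\mu(H)<\infty$ when $H$
is contained in the union of two copies of the patterns. If $H$ has maximum
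degree at most $D$, the inequality of \citet{F92} gives
$\mu(H)\le(\iint w^D)^{|H|/D}$. Hence $q$ may be replaced by the largest
vertex degree among the patterns.

\subsection{Some examples}\label{sec:ex}

Let $\tau(u)=\int_0^1w(u,v)\,dv$. A single edge has four gluings with itself
at one vertex and two at both vertices. The limiting variance of
$\sqrt n(\hat\rho_n/\rho_n-1)$ is thus
\[
\sigma^2=4\Var\tau(\xi_1)+2/\lambda,\qquad \lambda=\lim\lambda_n\in(0,\infty].
\]
It is positive unless $\lambda=\infty$ and $\tau$ is constant a.e.

For the triangle $\Delta$ we have $m=3/2$, and $a_\pi$ vanishes except for the
nine gluings at one vertex and the six at all three. Let $\rho_\infty=0$ and
$\tau_\Delta(\xi_1)=\E(w_\Delta\mid\xi_1)$. Proposition~\ref{prop:cov} gives
$\sqrt n(\check P(\Delta)-\tilde P(\Delta))$ the limiting variance
\[
9\Var\big\{\tau_\Delta(\xi_1)-2\mu(\Delta)\tau(\xi_1)\big\}
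+6\mu(\Delta)/\gamma^2 .
\]

The wheels that \citet{BCL11} use to fit block models are trees, so $m=1$.
Cases (a) and (b) apply to $\check Q$ as well as to $\check P$. Thus $\check Q$
is $\sqrt n$-consistent for $\tilde Q$ also for degrees between $n^{1/2}$ and
$n^{1-2/p}$, a range left open in that paper. For bounded $w$, normality of
the unnormalized count in this range is contained in \citet{CCCB25}.

\section{Discussion}\label{sec:disc}

Cases (a)--(c) need no separate treatment because sparsity enters the normal
approximation through a single inequality, \eqref{eq:key} below. It says,
roughly, that sharing several vertices contributes no more to the variance
than sharing one. The boundary $n\rho_n^m\asymp1$ is the one at which
\citet{CCCB25} find that the edges and the latent variables contribute
comparably to the fluctuations. Since we never separate these two sources, the
boundary affects only the formula for the covariance. We have not considered
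sparser graphs, finer limits when the variance at scale $\sqrt n$ vanishes, or
rates of convergence. For bounded kernels these are studied by \citet{CCCB25},
\citet{BCJ23} and \citet{LP25}.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Lemmas and proofs}

In the first lemma each index $I$ carries a nonempty set of vertices, also
denoted by $I$.

\begin{lem}\label{lem:ode}
Let $S=\sum_IX_I$ be a finite sum of centered, square integrable variables,
with $s^2=\Var S$. Suppose that for every vertex set $B$ the families
$\{X_I:I\subset B\}$ and $\{X_I:I\cap B=\emptyset\}$ are independent. Let
$Z_B\ge\sum_{K\cap B\ne\emptyset}|X_K|$ and $\eta_B=\min(1,Z_B)$, and put
\[
\delta=\sum_{I\cap J\ne\emptyset}
\E\big[\,|X_IX_J|\,(\eta_{I\cup J}+\E\eta_{I\cup J})\big].
\]
Then $|\E e^{itS}-e^{-s^2t^2/2}|\le(t^2+|t|^3)\,\delta$ for all real $t$.
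\end{lem}

\begin{proof}
Let $\varphi(t)=\E e^{itS}$, $S_B=\sum_{K\cap B=\emptyset}X_K$ and
$M_I=\int_0^1e^{it(uS+(1-u)S_I)}\,du$, so that
$e^{itS}-e^{itS_I}=it(S-S_I)M_I$. Since $X_I$ is centered and independent of
$S_I$,
\[
\varphi'(t)=i\sum_I\E\big[X_I(e^{itS}-e^{itS_I})\big]
=-t\sum_{I\cap J\ne\emptyset}\E[X_IX_JM_I].
\]
For $B=I\cup J$, the product $X_IX_J$ is independent of $S_B$. Hence
\[
\E[X_IX_JM_I]-\E[X_IX_J]\,\varphi(t)
=\E\big[X_IX_J(M_I-e^{itS_B})\big]+\E[X_IX_J]\,\E\big[e^{itS_B}-e^{itS}\big].
\]
Both $S$ and $S_I$ lie within $Z_B$ of $S_B$, so each of the two differences
on the right has modulus at most $\min(2,|t|Z_B)\le(2+|t|)\eta_B$. Summing
over $I\cap J\neq\emptyset$ and using
$s^2=\sum_{I\cap J\ne\emptyset}\E[X_IX_J]$, we get
$|\varphi'(t)+s^2t\varphi(t)|\le|t|(2+|t|)\delta$. The claim follows from
\[
\varphi(t)-e^{-s^2t^2/2}
=\int_0^te^{-s^2(t^2-u^2)/2}\{\varphi'(u)+s^2u\varphi(u)\}\,du. \qedhere
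\]
\end{proof}

We now assume the conditions of Theorem~\ref{thm:main}. Write $\rho=\rho_n$,
take $n$ large, and let $C$ denote constants that do not depend on $n$ or on
vertex labels. Place the patterns on subsets of $[p]$ and let
$\mathcal R=\{\emptyset,R_0,R_1,\dots,R_k\}$. If $d$ edges of a member of
$\mathcal R$ lie within a set of $c\ge1$ vertices, then $d\le m(c-1)$, and
\eqref{eq:sparse} gives
\begin{equation}\label{eq:key}
\rho^{-d}\le\rho^{-m(c-1)}\le Cn^{c-1}.
\end{equation}
If $|H|\le2q$, then \eqref{eq:model} and H\"older's inequality give
\begin{equation}\label{eq:holder}
\E(A_H\mid\xi)\le C\rho^{|H|}w_H,\qquad \E w_H\le\iint w^{|H|}<\infty .
\end{equation}

Let $S$ be $\sqrt n$ times a fixed linear combination of the statistics
$\rho^{-|R_j|}\hat P(R_j)$ and $\rho^{-|R_j|}\hat Q(R_j)$, $0\le j\le k$,
centered at their means. Each statistic can be written as an average over all
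injections $I\colon[p]\to[n]$, which we identify with their ranges in set
operations. Thus $S=\sum_IX_I$, where $X_I$ is centered, depends only on the
edges inside $I$, and satisfies
\begin{equation}\label{eq:dom}
|X_I|\le C_0\,n^{1/2-p}\sum_{R\in\mathcal R}\rho^{-|R|}A_{I(R)}
\end{equation}
for a constant $C_0$. The term $R=\emptyset$ absorbs the means, which are
bounded by \eqref{eq:holder}. The subgraphs of $G_n$ on disjoint vertex sets
are independent, so Lemma~\ref{lem:ode} applies to $S$.

\begin{lem}\label{lem:plant}
For this sum $S$, the variables $Z_B$ can be chosen so that $\delta\to0$.
\end{lem}

\begin{proof}
Let $Z_B$ be the sum of the bounds \eqref{eq:dom} over all injections $K$ that
meet $B$, with $A_{ij}$ replaced by $1$ whenever both $i$ and $j$ are in $B$.
The replacement can only increase the sum, so $Z_B$ is admissible.

Suppose $|B|\le2p$. There are $O(n^{p-c})$ injections $K$ with exactly $c$
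vertices in $B$. If $d$ edges of $K(R)$ lie inside $B$, then after the
replacement $\rho^{-|R|}A_{K(R)}$ has mean at most $C\rho^{-d}\le Cn^{c-1}$,
by \eqref{eq:holder} and \eqref{eq:key}. Therefore
\begin{equation}\label{eq:EZ}
\E Z_B\le Cn^{1/2-p}\sum_{c=1}^pn^{p-c}\,n^{c-1}\le Cn^{-1/2}.
\end{equation}

Now let $I$ and $J$ share $c\ge1$ vertices, and put $B=I\cup J$ and
$Y=\eta_B+\E\eta_B$. For $R,R'\in\mathcal R$ let $H=I(R)\cup J(R')$, and let
$d=|R|+|R'|-|H|$ be the number of shared edges. All edges of $H$ lie inside
$B$, and $Y$ involves no such edge. Given $\xi$, the variables $A_H$ and $Y$
are therefore independent, and \eqref{eq:holder} and \eqref{eq:key} yield
\[
\rho^{-|R|-|R'|}\,\E[A_{I(R)}A_{J(R')}Y]\le C\rho^{-d}\,\E[w_HY]
\le Cn^{c-1}\,\E[w_HY].
\]
Since $Y\le2$ and $\E Y\le2\,\E Z_B$,
\[
\E[w_HY]\le2n^{1/4}\,\E Z_B+2\,\E\big[w_H1(w_H>n^{1/4})\big].
\]
By \eqref{eq:EZ} and the integrability of $w_H$, the right side is at most
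some $\varepsilon_n\to0$. The same $\varepsilon_n$ serves for all $I,J,R,R'$,
because $H$ has only finitely many isomorphism types. By \eqref{eq:dom}, the
pair $(I,J)$ thus contributes at most $Cn^{c-2p}\varepsilon_n$ to $\delta$.
There are $O(n^{2p-c})$ such pairs for each $c$, so
$\delta\le C\varepsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:cov}]
We first show that $\Var S$ converges. Each statistic entering $S$ has the
form
\[
U=\operatorname*{ave}_If_I,\qquad
f_I=\rho^{-|R|}A_{I(R)}\prod_{ij\in I(N)}(1-A_{ij}),
\]
where $I$ runs over the injections of $V(R)$, and $N=\emptyset$ or
$N=\bar R$. By dominated convergence $\E U$ has a limit, which is $\mu(R)$ if
$\rho_\infty=0$ or $N=\emptyset$. Let $U'$ be a second such statistic.
Disjoint pairs $(I,J)$ do not contribute to the covariance. The pairs that
overlap according to a given gluing $\pi$ form a fraction $(1+o(1))n^{-c}$ of
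all pairs, so
\begin{equation}\label{eq:cov}
n\Cov(U,U')=\sum_\pi(1+o(1))
\big\{n^{1-c}\rho^{-d}\cdot\rho^d\,\E[f_If'_J]-n^{1-c}\,\E U\,\E U'\big\},
\end{equation}
where $(I,J)$ is any pair of type $\pi$. Since $\rho\to0$ whenever
$\gamma<\infty$,
\[
n^{1-c}\rho^{-d}=(n\rho^m)^{1-c}\rho^{m(c-1)-d}\to a_\pi .
\]
If one copy requires an edge that the other forbids, then $f_If'_J=0$. In that
case the $c$ shared vertices span more than $d$ edges of one copy, so
$d<m(c-1)$ and $a_\pi=0$ as well. Otherwise
\[
\rho^d\,\E[f_If'_J]=\E\prod_{ij\in I(R)\cup J(R')}w_n(\xi_i,\xi_j)
\prod_{ij\in I(N)\cup J(N')}\{1-\rho w_n(\xi_i,\xi_j)\},
\]
which converges by dominated convergence. Thus \eqref{eq:cov} has a limit. If
$\rho_\infty=0$ or $N=N'=\emptyset$, the last display tends to $\mu(H_\pi)$,
and since $|V(R)|\,|V(R')|$ gluings have $c=1$, the limit of \eqref{eq:cov} is
$\Gamma(R,R')$.

By Lemmas~\ref{lem:ode} and~\ref{lem:plant}, it follows that
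$\E e^{itS}\to\exp(-t^2\lim\Var S/2)$ for every linear combination $S$. Hence
the variables $\sqrt n(U-\E U)$ converge jointly to a centered Gaussian vector
whose covariances are the limits of \eqref{eq:cov}.

One of the statistics is $U_0=\hat\rho_n/\rho$, which has mean $1$. So
$U_0\to1$ in probability, and
\begin{align*}
\sqrt n\,\big(U_0^{-|R|}U-\E U\big)
&=U_0^{-|R|}\big\{\sqrt n(U-\E U)-\E U\cdot\sqrt n(U_0^{|R|}-1)\big\}\\
&=\sqrt n(U-\E U)-|R|\,(\lim\E U)\,\sqrt n(U_0-1)+o_P(1).
\end{align*}
The left side is $\sqrt n(\check P(R)-\tilde P(R))$ or
$\sqrt n(\check Q(R)-\tilde Q(R))$, according to the choice of $N$. This proves
the convergence of \eqref{eq:vector} and Proposition~\ref{prop:cov}.

It remains to check \eqref{eq:sparse} in the three cases. A forest on $c$
vertices has at most $c-1$ edges, so $m=1$ in (a) and (b), and
$\gamma=\lim\lambda_n$. In general $|F|/(|V(F)|-1)\le|V(F)|/2\le p/2$, with
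equality throughout only for the complete graph on $p$ vertices. In (c), if
this graph is one of the patterns, then $m=p/2$ and
$n\rho^m\sim(\lambda_n/n^{1-2/p})^{p/2}$ has a limit in $(0,\infty]$. If it is
not, then $m<p/2$ and $n\rho^m\ge C^{-1}n^{1-2m/p}\to\infty$.
\end{proof}

\end{document}
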